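# The stability domain of 3D Bose-Einstein condensates with elastic and inelastic two- and three-body collisions: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the trapless three-dimensional Gross-Pitaevskii equation with complex two- and three-body coefficients $g=g_0+ig_1$ and $\kappa=\kappa_0+i\kappa_1$. Its stability domains have so far been charted numerically within a spherical Gaussian approximation. We solve that problem in closed form and show that, with any gain or loss, every Gaussian fixed point is unstable once nonspherical perturbations are allowed. For the full equation we determine, for every $g$, whether collapse can occur, except on one line and in one sector of the $\kappa$ plane. The main result is that weak three-body loss does not arrest the collapse driven by three-body attraction, however small the number of atoms. The proof constructs a self-similar solution whose core width is proportional to the loss rate. No numerical computation is used.

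**Keywords:** Bose-Einstein condensates, three-body interaction, inelastic collisions, collapse, self-similar solutions.

## I. Introduction

A dilute Bose-Einstein condensate (BEC) is described at low temperature by the Gross-Pitaevskii equation (GPE). Two-body collisions give a cubic term, and three-body collisions add a quintic one at higher density. Inelastic collisions make both coefficients complex. A basic question is which coefficients keep the condensate stable.

Sasireka, Lekeufack, Sabari and Uthayakumar [1] addressed this question in three dimensions with a Gaussian ansatz, a numerical search for fixed points, and simulations. They reported stability domains lying mainly in the quadrant $g_0>0>\kappa_0$ and enlarged by three-body gain or loss. Similar reductions are used for dissipative light bullets [2].

Rigorous results cover special cases. Antonelli and Sparber [3] proved that three-body loss prevents collapse when $\kappa_0=g_1=0$. Antonelli, Carles and Sparber [4] treated attraction and loss of the same power, below the energy-critical power and for strong loss. For weak loss, simulations indicate collapse [5]. Antonelli and Shakarov [6] proved this for powers slightly above the mass-critical one. Exact self-similar profiles are known without loss near the mass-critical power [7], and at or near the 3D cubic power with computer assistance [8,9]. For a single power with gain, collapse is known [10].

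The 3D quintic term is energy-critical and lies outside the range of [6–9]. To our knowledge, collapse in the presence of three-body loss has not been proved for it. We prove it here, with arbitrary complex $g$ and any number of atoms. We also adapt the methods of [3,10] to obtain the stability domain of the full equation in most of parameter space.

Section II presents the model, and Section III derives the variational equations for an anisotropic Gaussian. Section IV classifies their fixed points and then treats the full GPE case by case. Section V summarizes the findings and what remains open.

## II. Nonlinear mean-field model

The dimensionless GPE of [1], without the restriction to spherical symmetry, is

$$i\psi_t=-\Delta\psi+g|\psi|^2\psi+\kappa|\psi|^4\psi,\qquad x\in\mathbb R^3. \tag{1}$$

Positive $g_1,\kappa_1$ mean gain, and negative values mean loss. With $n=|\psi|^2$, the norm $N=\int n$ obeys

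$$\dot N=2\int(g_1n^2+\kappa_1n^3). \tag{2}$$

If $\psi$ solves (1), then

$$\ell^{1/2}\psi(\ell^2t,\ell x)\ \text{ solves (1) with }(g,\kappa,N)\to(\ell g,\kappa,N/\ell^2). \tag{3}$$

The Sobolev space $H^2(\mathbb R^3)$ is an algebra, so each $H^2$ datum has a unique maximal solution. By the usual product estimate, this solution continues as long as $\int(\|\psi\|_\infty^2+\|\psi\|_\infty^4)\,dt$ is finite. We say that it *collapses* if its lifespan is finite. The *stability domain of the GPE* is the set of $(g,\kappa)$ for which no datum with $N=1$ collapses. This notion differs from linear stability of a fixed point, and we treat both.

## III. Variational equations

We allow three independent widths:

$$\psi=A\exp\Big[i\alpha+\sum_{j=1}^3\Big(-\frac1{2R_j^2}+\frac{i\beta_j}2\Big)x_j^2\Big].$$

The projection method makes the residual of (1) orthogonal to $\psi$ and $x_j^2\psi$. In $L^2(n\,dx)$, the projection of $n^k$ onto the span of $1$ and the $x_j^2$ is

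$$\frac{A^{2k}}{(k+1)^{3/2}}\Big[1-\frac k{k+1}\sum_j\Big(\frac{x_j^2}{R_j^2}-\frac12\Big)\Big].$$

Put $G+iP=gA^2/2^{3/2}$ and $K+iL=\kappa A^4/3^{3/2}$. Comparing coefficients gives

$$\begin{aligned}
\dot A/A&=\tfrac74P+2L-\textstyle\sum_j\beta_j,\\
\dot R_j/R_j&=2\beta_j-\tfrac12P-\tfrac23L,\\
\dot\beta_j&=2R_j^{-4}-2\beta_j^2+(G+\tfrac43K)R_j^{-2}.
\end{aligned}\tag{4}$$

The phase equation $\dot\alpha=-\sum_jR_j^{-2}-\frac74G-2K$ decouples. For equal widths these are the equations of [1], with the signs of $\alpha$ and $\beta$ reversed.

## IV. Fixed points and the stability domains

A fixed point (FP) is an equilibrium of (4) with $A>0$. Requiring also $\dot\alpha=0$, as in [1], would only select some of these.

**Theorem 1.** *Let $(g_1,\kappa_1)\ne(0,0)$.*

*(i) A FP exists if and only if $g_1\kappa_1<0$. It is then unique and spherical.*

*(ii) All eigenvalues for spherical perturbations have negative real part if and only if*

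$$g_1>0>\kappa_1\quad\text{and}\quad\frac{600\,\kappa_0}{|\kappa_1|}>49\sigma+\frac{1249}\sigma, \tag{5}$$

*where $\sigma>0$ solves $1/\sigma-\sigma=6g_0/g_1+8\kappa_0/|\kappa_1|$. This forces $g_0<0<\kappa_0$.*

*(iii) In the full system (4), every FP is linearly unstable.*

*Proof.* The first two lines of (4) give $P+L=0$ and $\beta_j=\beta=-P/12$. Hence $A^2=-(3/2)^{3/2}g_1/\kappa_1$. Each $w=R_j^{-2}$ is the unique positive root of

$$2w^2+(G+\tfrac43K)w=2\beta^2. \tag{6}$$

This proves (i).

For spherical perturbations of $(\ln A^2,\ln R,\beta)$, the Jacobian is

$$\begin{pmatrix}-\frac92P&0&-6\\ \frac56P&0&2\\ B&-S&\frac13P\end{pmatrix},$$

where, by (6), $S=4(w^2+\beta^2)$ and $B=2\beta^2-2w^2+\frac43Kw$. Its characteristic polynomial is

$$z^3+\tfrac{25}6Pz^2+(6B+2S-\tfrac32P^2)z+4PS. \tag{7}$$

The Routh-Hurwitz conditions are $P>0$ and $6B+\frac{26}{25}S>\frac32P^2$. The second reads $50Kw>1249\beta^2+49w^2$.

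For $P>0$, set $\sigma=12w/P$ and use $G=Pg_0/g_1$ and $K=P\kappa_0/|\kappa_1|$. Then (6) becomes the equation for $\sigma$, and the inequality becomes (5). It implies $8\kappa_0/|\kappa_1|>1/\sigma$, hence $g_0<0<\kappa_0$. This proves (ii).

If $P<0$, then (7) has a positive root. If $P>0$, take quadrupole perturbations, for which $\delta A=\sum\delta R_j=\sum\delta\beta_j=0$. Their eigenvalues solve $z^2-\frac13Pz+2S=0$ and have positive real part. This proves (iii). ∎

When $g_1=\kappa_1=0$, (7) reduces to $z[z^2+4w(2K-w)]$, which has a positive root if $\kappa_0\le0$. So the quadrant $g_0>0>\kappa_0$ contains no stable FP, whatever the gain or loss. This disagrees with [1]. The matrix printed there is not the Jacobian of the variational equations: for example, it has $M_{13}=-A$, whereas the amplitude equation gives $3A$.

Theorem 1 concerns the Gaussian model. The next theorem concerns the GPE itself.

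**Theorem 2.** *There is a universal constant $a_*>0$ such that the following holds for every $g\in\mathbb C$.*

*(A) If $\kappa_1>0$, there are collapsing solutions with any prescribed initial norm $N>0$.*

*(B) If $\kappa_1<0$ and $\kappa_0>-\frac{\sqrt5}2|\kappa_1|$, no solution collapses. If also $g_1\le0$, every solution scatters: $e^{-it\Delta}\psi(t)$ converges in $H^1$ as $t\to\infty$.*

*(C) If $\kappa_0<0$ and $0<\kappa_1/\kappa_0<a_*$, there are collapsing solutions with smooth, radial, compactly supported data of any prescribed norm $N>0$.*

*In (A) and (C), $\|\nabla\psi\|_2\to\infty$ and $\|\psi\|_\infty\sim\mathrm{const}\,(T-t)^{-1/4}$ at the collapse time $T$.*

### A. Three-body gain ($\kappa_1>0$)

We adapt the iterated ansatz of Cazenave, Han and Martel [10] to two powers. With $s=T-t$, Eq. (1) reads

$$\psi_s=-i\Delta\psi+F(\psi),\qquad F(z)=i(g|z|^2+\kappa|z|^4)z.$$

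First let $|g|\le1$. All constants are uniform in this range, and $s$ is small.

For $\phi_s=F(\phi)$, the quantity $m=|\phi|^{-4}$ obeys $m_s=4\kappa_1+4g_1\sqrt m$. Taking $m(0)=0$ gives a solution with $|\phi|\sim(4\kappa_1s)^{-1/4}$ and $|\phi^{(j)}|\le C_js^{-1/4-j}$.

Fix an integer $J\ge6$, to be chosen below, and put $k=4J+8$. Let $U_0$ solve $\partial_sU_0=F(U_0)$ with datum $\chi(x)\phi(|x|^k)$, where $\chi$ is a smooth cutoff of small support, equal to $1$ near $0$. Near $x=0$ we have $U_0=\phi(s+|x|^k)$. Elsewhere $U_0$ is smooth up to $s=0$.

Write $f\in\mathcal S(\gamma)$ if $f$ is supported in $\operatorname{supp}\chi$ and $|\partial_x^\alpha f|\le Cs^{\gamma-|\alpha|/k}$. Then $U_0\in\mathcal S(-\frac14)$.

The forward propagator of $w_s=F'(U_0)w$ is uniformly bounded. To see this, write $w=U_0(\xi+i\eta)$ and $n=|U_0|^2$, so that

$$\xi_s=-2(g_1n+2\kappa_1n^2)\xi,\qquad\eta_s=2(g_0n+2\kappa_0n^2)\xi.$$

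Since $\int n\,ds\le C$, we have $|\xi(s)|\le C|\xi(s')|\exp(-4\kappa_1\int_{s'}^sn^2)$ for $s'<s$. This bounds $\eta$ as well, and $|U_0(s)|\le C|U_0(s')|$.

Let $\mathcal R[U]=U_s+i\Delta U-F(U)$ and $\gamma_j=-\frac14-\frac2k+j(1-\frac2k)$. Then $\mathcal R[U_0]\in\mathcal S(\gamma_0)$. Suppose that $\mathcal R[U_j]\in\mathcal S(\gamma_j)$ for $|\alpha|\le2(J-j)+2$. Set $U_{j+1}=U_j+w$, where

$$w_s=F'(U_0)w-\mathcal R[U_j],\qquad w|_{s=0}=0.$$

All exponents $\gamma_j-|\alpha|/k$ are at least $-\frac34$, so the sources are integrable. Differentiating in $x$ and inducting on $|\alpha|$ gives $w\in\mathcal S(\gamma_j+1)$. Therefore

$$\mathcal R[U_{j+1}]=i\Delta w-[F(U_j+w)-F(U_j)-F'(U_0)w]\in\mathcal S(\gamma_{j+1}),$$

with two derivatives fewer. After $J$ steps, $U=U_J$ satisfies $\|\mathcal R[U]\|_{H^2}\le Cs^{J-3/4}$ and $\|U-U_0\|_\infty\to0$.

Now seek $\psi=U+e$ with

$$\|e\|_{(s)}:=\sum_{j\le2}s^{j/2}\|\nabla^je\|_2\le s^{J-1}.$$

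On this ball, $e\mapsto F(U+e)-F(U)$ has Lipschitz constant at most $C_0/s$ for small $s$, with $C_0$ depending only on $\kappa$. Indeed, $\|F'(U)\|_\infty\le[5|\kappa|/(4\kappa_1)+o(1)]/s$. Each derivative on $U$ gains a factor $s^{1/2-1/k}$, and the terms nonlinear in $e$ contribute $O(s^{J-6})$.

The free flow from $s'$ to $s$ increases the norm by at most $s/s'$. Hence the Duhamel map from $s=0$ has Lipschitz constant at most $C_0/(J-2)$, and the residual contributes $O(s^{J+1/4})$. For $J\ge2C_0+2$ it is a contraction of the ball on some interval $(0,s_0]$.

The resulting solution has $|\psi|\ge cs^{-1/4}$ on $|x|\le s^{1/k}$. Thus $N$ and $\|\psi\|_6$ diverge as $s\to0$, and so does $\|\nabla\psi\|_2$ by the Sobolev inequality.

For general $g$, construct the solution with coefficient $\ell g$ and undo the scaling (3). For small $\ell$ its initial norm is as small as we like. Since $N$ then tends continuously to infinity, a shift of the initial time gives any prescribed value. This proves (A). ∎

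### B. Three-body loss ($\kappa_1<0$) with $\kappa_0>-\frac{\sqrt5}2|\kappa_1|$

We use the modified-energy method of [3], with an optimal pointwise inequality. Choose $\mu>0$ with $|\mu-\kappa_0|<\frac{\sqrt5}2|\kappa_1|$, and put

$$E=\int\Big(|\nabla\psi|^2+\frac{g_0}2n^2+\frac\mu3n^3\Big).$$

Write $\bar\psi\nabla\psi=\mathbf p+i\mathbf j$, so that $|\mathbf p|^2+|\mathbf j|^2=n|\nabla\psi|^2$. Equation (1) gives

$$\begin{aligned}
\tfrac12\dot E={}&\int n\big[\kappa_1(5|\mathbf p|^2+|\mathbf j|^2)+4(\mu-\kappa_0)\,\mathbf p\cdot\mathbf j\big]\\
&+g_1\int(3|\mathbf p|^2+|\mathbf j|^2)+\int n^3(g_1+\kappa_1n)(g_0+\mu n).
\end{aligned}$$

The form in brackets is negative definite by the choice of $\mu$. With $g_+=\max(g_1,0)$, it follows that

$$\dot E\le\int(6g_+n-cn^2)|\nabla\psi|^2-\mu|\kappa_1|\int n^5+C\int n^3.$$

Also, (2) gives $\dot N\le g_+^2N/|\kappa_1|-|\kappa_1|\int n^3$. For large $\Lambda$, the functional $\mathcal E=E+\Lambda N$ therefore satisfies

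$$\mathcal E\ge\|\psi\|_{H^1}^2,\qquad\dot{\mathcal E}+\mu|\kappa_1|\int|\psi|^{10}\le Cg_+^2\mathcal E.$$

So the $L^\infty_tH^1_x$ and $L^{10}_{t,x}$ norms are finite on bounded time intervals. If $g_1\le0$, they are finite on the whole lifespan.

Split time into finitely many intervals on which $\|\psi\|_{L^{10}_{t,x}}\le\epsilon$. On each, let $Z$ be the norm of $(\psi,\nabla\psi)$ in $L^{10/3}_{t,x}\cap L^2_tL^6_x$. The Strichartz estimates [11], with the nonlinearity placed in $L^{10/7}_{t,x}$, give

$$Z\le C\|\psi\|_{L^\infty_tH^1_x}+C\epsilon Z^2+C\epsilon^4Z.$$

For small $\epsilon$, a continuity argument bounds $Z$. Since $\|\psi\|_\infty^4\le C\|\psi\|_6^2\|\nabla\psi\|_6^2$, the continuation criterion of Section II holds.

If $g_1\le0$, the nonlinearity and its gradient lie in $L^{10/7}([0,\infty)\times\mathbb R^3)$. The Duhamel integral then converges in $H^1$. This proves (B). ∎

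### C. Weak three-body loss with three-body attraction ($\kappa_0<0$, $\kappa_1<0$)

Multiplying $\psi$ by a constant changes $g$ and $N$, which are both arbitrary. We may therefore take $\kappa=-3(1+ia)$, where $a=\kappa_1/\kappa_0>0$. For $g=0$, the function

$$\psi_Q=\ell^{-1/2-i\Omega/2}Q(|x|/\ell),\qquad\ell=\sqrt{1-4t},$$

solves (1) if

$$Q''+\frac2rQ'+2irQ'+(i-\Omega)Q+3(1+ia)|Q|^4Q=0. \tag{8}$$

**Proposition 3.** *For every sufficiently small $a>0$ there are a real $\Omega$ and a smooth radial solution of (8) such that*

$$|\nabla^jQ|\le C(1+r)^{-1/2-j}\quad(j\le2),\qquad\lim_{r\to\infty}r^{1/2}|Q|>0.$$

*Write $Q(0)=\lambda^{-1/2}$, and let $\Omega_*\approx0.47$ be the root of $\Omega=e^{-\pi\Omega/2}$. As $a\to0$,*

$$\Omega\to\Omega_*,\qquad\frac\lambda a\to\frac{3\,|\Gamma(\frac34+\frac{i\Omega_*}4)|^2}{16\sqrt{\Omega_*}}.$$

The core of $Q$ is the static quintic soliton, of width $\lambda$. Loss turns this core into a point absorber for the surrounding linear wave. The profile thus depends on the loss for its existence, and its core shrinks to a point as $a\to0$. Related matching arguments appear in [7,12], and parabolic cylinder profiles for a 1D point nonlinearity appear in [13].

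*Proof.* Set $\lambda=3\pi a/(16b)$, with $(b,\Omega)$ in a fixed compact rectangle on which $b>0$. All estimates are uniform on this rectangle. With $Q=\lambda^{1/2}e^{-ir^2/2}v/r$, the regular solution of (8) is given by

$$v''+(r^2-\Omega-2i)v+3(1+ia)\lambda^2r^{-4}|v|^4v=0,\qquad v(0)=0,\quad v'(0)=1/\lambda. \tag{9}$$

*Step 1: the core.* Put $u(z)=v(\lambda z)$ and $W=(1+z^2)^{-1/2}$. On $0\le z\le\lambda^{-1/2}$,

$$u''+3(1+ia)z^{-4}|u|^4u=O(\lambda^2)u,\qquad u(0)=0,\quad u'(0)=1.$$

For $a=\lambda=0$ the solution is $u_0=zW$.

Since $\int_0^\infty zW^4dz<\infty$, Gronwall's inequality gives the following. If $f(0)=f'(0)=0$ and $|f''|\le CW^4|f|+\rho$ with $\rho\ge0$, then

$$|f'(z)|+|f(z)|/z\le C'\int_0^z\rho. \tag{10}$$

Let $\eta$ be the real solution of $\eta''+3W^4\eta=-3W^4u_0$ with zero initial data. By (10), $|\eta|\le Cz$. Moreover,

$$u_0\eta'-u_0'\eta=-3\int_0^zW^4u_0^2,\qquad3\int_0^\infty\frac{z^2\,dz}{(1+z^2)^3}=\frac{3\pi}{16}.$$

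As $u_0'=W^3$, this yields $\eta'=-3\pi/16+O(z^{-2})$ for large $z$.

Write $u=u_0+h$ with $h=ia\eta+e$. As long as $|e|\le\lambda z$, we have $|h|\le C\lambda z\le u_0$. Expanding the nonlinearity gives

$$|e''|\le CW^4\big(|e|+a|h|+|h|^2/u_0\big)+C\lambda^2\le CW^4|e|+C\lambda^2.$$

By (10), $|e'|+|e|/z\le C\lambda^{3/2}$, which closes the bootstrap. At $r=\lambda^{1/2}$ we obtain

$$v=1+O(\lambda^{1/2}),\qquad v'=-ib+O(\lambda^{1/2}).$$

*Step 2: the intermediate region.* Let $v_0$ solve

$$v_0''+(r^2-\Omega-2i)v_0=0,\qquad v_0(0)=1,\quad v_0'(0)=-ib. \tag{11}$$

The coefficient $\lambda^2r^{-4}$ in (9) has integral $O(\lambda^{1/2})$ over $r\ge\lambda^{1/2}$. By Gronwall's inequality, $v-v_0=O(\lambda^{1/2})$ in $C^1[\lambda^{1/2},r_1]$ for each fixed $r_1$.

*Step 3: the tail.* Put $\nu=\Omega/2$, $D=r\,d/dr$ and $v=r^{1/2-i\nu}e^{ir^2/2}y$. Then $Q=\lambda^{1/2}r^{-1/2-i\nu}y$, and

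$$D^2y+2i(r^2-\nu)Dy=H(y):=(\nu^2+\tfrac14)y-3(1+ia)\lambda^2|y|^4y. \tag{12}$$

Define

$$\xi=y+\frac{Dy}{2ir^2},\qquad\zeta=e^{ir^2}r^{-2i\nu}\Big(Dy-\frac{H(y)}{2ir^2}\Big).$$

From (12),

$$D\xi=\frac{(2i\nu-2)Dy+H}{2ir^2},\qquad D\zeta=e^{ir^2}r^{-2i\nu}\,\frac{(2+2i\nu)H-D[H(y)]}{2ir^2}.$$

Fix $r_1$ large. For $r\ge r_1$, and while $\lambda^2|y|^4\le1$, we have $|y|+|Dy|\le2(|\xi|+|\zeta|)$ and

$$|D\xi|+|D\zeta|\le Cr^{-2}(|\xi|+|\zeta|). \tag{13}$$

For small $a$, the solution is therefore global and $y$ is uniformly bounded. The functions $\xi,\zeta$ converge to limits $\xi_\infty,\zeta_\infty$ at the uniform rate $O(r^{-2})$. Together with Step 2, this shows that $\zeta_\infty(a,b,\Omega)$ is continuous down to $a=0$, where $v$ is replaced by $v_0$.

Suppose that $\zeta_\infty=0$. Then $Dy=O(r^{-2})$, and (12) gives $D^2y=O(1)$. Also $\xi_\infty\ne0$, since otherwise integrating (13) from infinity would give $y\equiv0$. These are the required properties of $Q$. It remains to find a zero of $\zeta_\infty$.

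*Step 4: matching.* Let $\alpha=(-1+i\Omega)/4$, and let $\Psi$ be Tricomi's function. The differential equation in (11) has the solution

$$v_+=c(\Omega)\,e^{ir^2/2}\,\Psi(\alpha,\tfrac12;-ir^2).$$

By [14], $\Psi(\alpha,\frac12;x)=x^{-\alpha}(1+O(1/x))$ as $x\to-i\infty$, and this expansion may be differentiated. Near $x=0$,

$$\Psi=\frac{\sqrt\pi}{\Gamma(\alpha+\frac12)}-\frac{2\sqrt\pi}{\Gamma(\alpha)}\,x^{1/2}+O(x).$$

Choose $c(\Omega)$ so that the corresponding $y_+$ tends to $1$. Then $Dy_+=O(r^{-2})$, and $v_+(0)$ is nonzero and continuous in $\Omega$.

The Wronskian

$$v_+v_0'-v_+'v_0=e^{ir^2}r^{-2i\nu}(y_+Dy_0-y_0Dy_+)$$

is constant. Comparing its values at $r=\infty$ and $r=0$ gives

$$\frac{i\,\zeta_\infty(0,b,\Omega)}{v_+(0)}=b-\mathcal B(\Omega),\qquad\mathcal B=-2ie^{-i\pi/4}\frac{\Gamma(\alpha+\frac12)}{\Gamma(\alpha)}.$$

The recurrence and reflection formulas for $\Gamma$ turn this into

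$$\mathcal B(\Omega)=\frac{\pi e^{-\pi\Omega/4}}{|\Gamma(\frac34+\frac{i\Omega}4)|^2}\;\frac{1-i\Omega}{1-ie^{-\pi\Omega/2}}.$$

Thus $\operatorname{Im}\mathcal B$ has the sign of $e^{-\pi\Omega/2}-\Omega$, and $b_*=\mathcal B(\Omega_*)$ is positive.

Take the rectangle $b_*/2\le b\le2b_*$, $|\Omega-\Omega_*|\le\epsilon$, with $\epsilon$ small. At $a=0$, the real part of $i\zeta_\infty/v_+(0)$ has strictly opposite signs on the two sides where $b$ is fixed. Its imaginary part has strictly opposite signs on the other two sides.

These signs persist for small $a$, so the Poincaré-Miranda theorem gives a zero. As $a\to0$, every such zero tends to $(b_*,\Omega_*)$, which gives the stated limits. ∎

The profile $Q$ has infinite norm and ignores the two-body term. We remove both defects by a stable-manifold argument. Finite-codimensional stability of self-similar profiles was studied for the conservative equation by Li [15]. The following version is self-contained.

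*Proof of (C).* Let $X$ be the completion of the radial $C_c^\infty$ functions in the norm $\||\nabla|^{5/4}f\|_2+\|\Delta f\|_2$. Since $\frac54<\frac32<2$, we have $\|\hat f\|_1\le C\|f\|_X$. Hence $X$ is an algebra of bounded continuous functions, and $e^{it\Delta}$ acts isometrically on it. Equation (1) is locally solvable in $X$, with smooth dependence on the datum and on $g$.

By Proposition 3 and interpolation, the smooth dyadic piece of $Q$ at $r\sim2^j$ has $X$ norm $O(2^{-j/4})$. So $Q\in X$.

Let $\psi$ solve (1) with datum $f$ and two-body coefficient $\gamma$. Define

$$\Phi(f,\gamma)=2^{-1/2-i\Omega/2}\,\psi(\tfrac3{16},\,\cdot/2).$$

This map is smooth near $(Q,0)$, and $\Phi(Q,0)=Q$. By (3), continuing the solution amounts to iterating $(f,\gamma)\mapsto(\Phi(f,\gamma),\gamma/2)$. The $m$th iterate corresponds to the time $(1-4^{-m})/4$.

*The linearized map.* Write $\mathcal A=\partial_f\Phi(Q,0)=\mathcal A_0+\mathcal K$, where $\mathcal A_0$ is the free flow followed by the rescaling. The rescaling multiplies the $\dot H^s$ norm by $2^{1-s}$, so $\|\mathcal A_0\|\le2^{-1/4}$.

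We claim that $\mathcal K$ is compact. The linearized equation is $ih_t+\Delta h=V_1h+V_2\bar h$, with $V_1,V_2\in C([0,\frac3{16}];X)$. By Duhamel's formula and Gronwall's inequality, it suffices to show that

$$\int_0^{3/16}\|V(t)e^{it\Delta}f_m\|_X\,dt\to0 \tag{14}$$

whenever $V\in C([0,\frac3{16}];X)$ and $f_m\rightharpoonup0$ in $X$. Approximating $V$ by step functions, we may take $V=\chi\in C_c^\infty$.

For each $t$, Rellich's theorem gives $\chi e^{it\Delta}f_m\to0$ in $L^2$. The local smoothing estimate [16] states that

$$\int_0^1\|\chi e^{it\Delta}f\|_{H^{5/2}}^2\,dt\le C\|f\|_{H^2}^2.$$

It also holds with $\|f\|_X$ on the right, because the low-frequency part of $f$ has bounded derivatives of all orders. Dominated convergence and interpolation between $L^2$ and $H^{5/2}$ now give (14).

Consequently, the spectrum of the complexification of $\mathcal A$ in $|z|>2^{-1/4}$ consists of isolated eigenvalues of finite multiplicity. Choose $\theta\in(2^{-1/4},1)$ with no spectrum on $|z|=\theta$. Let $\Pi_u$ and $\Pi_s$ be the spectral projections outside and inside this circle.

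The projection $\Pi_u$ has finite rank. By density, there is a finite-dimensional real space $Y$ of radial $C_c^\infty$ functions that $\Pi_u$ maps isomorphically onto its range.

*The nonlinear orbit.* Given $\varphi$ near $Q$ and small $\gamma$, we seek an orbit $Q+h_m$ with $Q+h_0\in\varphi+Y$ and $\sup_m\theta^{-m}\|h_m\|_X$ small. Put

$$\rho_m=\Phi(Q+h_m,2^{-m}\gamma)-Q-\mathcal Ah_m.$$

It suffices to solve

$$\Pi_uh_m=-\sum_{j\ge m}\mathcal A^{m-1-j}\Pi_u\rho_j,$$

$$\Pi_sh_m=\mathcal A^m\Pi_s(\varphi-Q+e)+\sum_{j<m}\mathcal A^{m-1-j}\Pi_s\rho_j,$$

where $e\in Y$ is determined by $\Pi_u(\varphi-Q+e)=-\sum_{j\ge0}\mathcal A^{-1-j}\Pi_u\rho_j$.

By the spectral gap at $\theta$, the right-hand sides are bounded linear functions of $\varphi-Q$ and $(\rho_m)$ in the weighted norm. Furthermore, $\|\rho_m\|\le C(\|h_m\|^2+2^{-m}|\gamma|)$, and $\rho_m$ has Lipschitz constant $O(\|h_m\|+|\gamma|)$ in $h_m$. Since $\theta>\frac12$, the contraction principle gives a solution. It is continuous in $(\varphi,\gamma)$ on a fixed neighborhood of $(Q,0)$.

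Take $\varphi\in C_c^\infty$. The datum $\varphi+e$ is then in $C_c^\infty$. Its solution is bounded on compact subintervals of $[0,\frac14)$, so it remains in $H^2$ there. Since $h_m\to0$,

$$\ell^{1/2+i\Omega/2}\psi(t,\ell\,\cdot)\to Q\quad\text{in }X,\text{ hence uniformly, as }t\to\tfrac14.$$

This gives the rate for $\|\psi\|_\infty$. Because $Q\notin L^6$ and the $L^6$ norm is invariant under the rescaling, Fatou's lemma gives $\|\psi\|_6\to\infty$. Hence $\|\nabla\psi\|_2\to\infty$.

*The number of atoms.* Given $g$, take $\gamma=\ell_0g$ with $0<\ell_0\le\ell_1$, where $\ell_1$ does not depend on $\varphi$. Undoing (3) gives a collapsing solution with coefficient $g$ and initial norm $\ell_0^2\|\varphi+e\|_2^2$.

This norm is continuous in $\ell_0$ and tends to zero with it. At $\ell_0=\ell_1$ it is arbitrarily large when $\varphi$ is close to $Q$, because $Q\notin L^2$ while $e$ stays bounded in $Y$. Every $N>0$ is therefore attained.

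The range of admissible $a$ comes from Proposition 3 alone, so $a_*$ does not depend on $g$ or $N$. ∎

## V. Conclusion

We have determined the stability of a trapless 3D BEC with complex two- and three-body coefficients at two levels. In the Gaussian model with gain or loss, the domain of stability under spherical perturbations is exactly (5). Quadrupole perturbations destroy even this domain.

For the full GPE, the following holds for every two-body coefficient:

| Three-body coefficient | Behavior |
|---|---|
| $\kappa_1>0$ | collapse is possible for every $N$ |
| $\kappa_1<0$, $\kappa_0\ge0$ | no collapse |
| $\kappa_0<0$, $\kappa_1/\kappa_0>2/\sqrt5$ | no collapse |
| $\kappa_0<0$, $0<\kappa_1/\kappa_0<a_*$ | collapse is possible for every $N$ |

In the quadrant $g_0>0>\kappa_0$ emphasized in [1], two-body repulsion does not protect the condensate. Three-body loss protects it when strong enough relative to the attraction, and fails when weak. The absence of collapse proved in [3] for arbitrarily weak loss therefore does not extend to attractive three-body forces.

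Some questions remain open. The constant $a_*$ is not explicit, and we do not decide the sector $\kappa_0<0$, $a_*\le\kappa_1/\kappa_0\le2/\sqrt5$, or the line $\kappa_1=0$. We do not claim that the collapsing data are generic. Finally, Theorem 1 does not settle the linear stability of stationary droplets of the full GPE.
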